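# Admissible Clauses in Finitely Generated Quasivarieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Metcalfe and Röthlisberger showed how to compute, from a finite set $\mathcal K$ of finite algebras, the smallest set of finite algebras whose valid quasiequations are exactly the $\mathcal K$-admissible ones. We extend their theorem to clauses (multiple-conclusion rules) and determine the cost of the extension. For every $d$, a unique minimal set of finite algebras tests the admissibility of clauses with at most $d$ conclusions, and it is computable in triply exponential time. For an algebra with $n\ge3$ elements, the largest possible size $s$ of such a test algebra satisfies $n^d-2^d<\log_n\log_2s<n^d-2^d+3$. No other decision method is essentially faster: admissibility of clauses is 3EXPTIME-complete for a fixed finite algebra that generates a congruence-distributive variety. The worst case drops to coNEXPTIME in the presence of a Maltsev term and to coNP in the presence of a near-unanimity term. The main theorem carries over to finite-valued logics. It does not extend to locally finite varieties: we give a finitely axiomatized one in which admissibility of quasiequations is undecidable.

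## 1. Introduction

Admissibility of quasiequations in a finitely generated quasivariety reduces to validity in finitely many finite algebras. Metcalfe and Röthlisberger [15] proved that there is a unique smallest set of algebras serving this purpose, and gave an algorithm, AdmAlgs, that finds it. Quasiequations do not, however, express all universal properties of free algebras. The disjunction property of a logic and Whitman's condition for free lattices are *clauses*: they say that a substitution making all the premises valid makes at least one of several conclusions valid. The aim of this paper is to extend the theorem of [15] to arbitrary clauses, with sharp bounds.

The complexity of admissibility has been studied for many individual logics, among them intuitionistic and transitive modal logics [9], Łukasiewicz logic [10], and the modal logics $\mathsf K+\Box^n\bot$ [13]. In these cases it does not exceed coNEXPTIME. For quasivarieties generated by a finite algebra, Cabrer and Metcalfe [4] used natural dualities to axiomatize the admissible clauses of several examples, and pointed out that the algorithms of [15] do not cover clauses. Dualities were later used to compute the algebras of [15] more efficiently [3], again for quasiequations only.

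Our approach rests on a simple observation. To refute a clause with $d$ conclusions, one needs $d$ homomorphisms into the generating algebras, and hence only as many free generators as are needed to generate a product of $d$ of these algebras. For $d=1$ this is the standard argument (see [18, 15]). It leads to a unique minimal set of test algebras for each $d$, and to an algorithm that finds this set without computing congruence lattices (Theorem 4.1). The case $d=1$ is the theorem of [15].

The resulting bounds are triply exponential in $d$, and most of our work goes into showing that they cannot be improved. We determine the top exponent in the worst-case size of a test algebra up to an additive constant (Theorem 4.5). We then construct a single finite algebra for which admissibility of clauses is 3EXPTIME-complete (Theorem 5.2). By contrast, admissibility of quasiequations is in coNP for each fixed finite algebra. It was suggested in [15] that congruence distributivity or permutability might allow faster algorithms. For clauses, permutability does and distributivity does not.

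Section 2 fixes terminology, and Section 3 characterizes minimal test sets. Section 4 contains the algorithm, examples, and the size bounds. Section 5 deals with complexity and Section 6 with finite-valued logics. Section 7 shows that finite generation cannot be weakened to local finiteness, and Section 8 lists some remaining questions.

## 2. Preliminaries

We follow [2] for universal algebra. All languages are finite. Until Section 5, $\mathcal K$ is a finite set of finite algebras, not all trivial, and $n$ is the largest cardinality of a member of $\mathcal K$.

We write $\mathbf F(m)$ for the free algebra of $\mathcal K$ on $m$ generators, where $1\le m\le\omega$. For finite $m$, it is the subalgebra of $\prod_{\mathbf A\in\mathcal K}\mathbf A^{A^m}$ generated by the projections, so
$$|F(m)|\le\prod_{\mathbf A\in\mathcal K}|A|^{|A|^m}.\tag{1}$$
Each $\mathbf F(m)$ is a subalgebra of $\mathbf F(\omega)$. Any two distinct elements of $\mathbf F(\omega)$ have distinct images under some homomorphism into a member of $\mathcal K$.

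A *clause* $\Sigma\Rightarrow\Delta$ is a pair of finite sets of equations. It *fails* in an algebra if some assignment satisfies all of $\Sigma$ and none of $\Delta$, and is *valid* there otherwise. A substitution *unifies* an equation if it turns it into an equation valid in $\mathcal K$. The clause is *admissible* if every substitution unifying all of $\Sigma$ unifies some member of $\Delta$. Equivalently, it is valid in $\mathbf F(\omega)$ (see [4, Section 3.1]). Admissibility depends only on the variety generated by $\mathcal K$, so $\mathcal K$ may be replaced by the product of its members.

A *$d$-clause* is a clause with $|\Delta|\le d$. A class $\mathcal T$ of algebras is a *$d$-test class* if the $d$-clauses valid in $\mathcal T$ are exactly the admissible ones. A *$d$-test set* is a finite $d$-test class of finite algebras. The parameter $d$ cannot be avoided: the clause $\emptyset\Rightarrow\{x_i\approx x_j:1\le i<j\le k\}$ is not admissible, but is valid in all algebras with fewer than $k$ elements.

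As in [15], finite sets of finite algebras are compared by the multiset ordering [7] of their cardinalities. That is, the cardinalities are listed in non-increasing order and the lists are compared lexicographically. A *minimal* $d$-test set is one that is least in this ordering.

Finally, let $g(d)$ be the least $m\ge1$ such that every product of $d$ members of $\mathcal K$, with repetitions allowed, is generated by at most $m$ elements. Clearly $g(d)\le n^d$. For a single algebra, $g$ is the growth rate studied in [11, 23].

## 3. Clauses and Free Algebras

Fix $d\ge0$ and a finite $m\ge g(d)$. A homomorphism $h$ *separates* a set $D$ of pairs if $h(a)\ne h(b)$ for all $(a,b)\in D$.

**Lemma 3.1.** *Every set $D$ of at most $d$ pairs of distinct elements of $\mathbf F(\omega)$ is separated by a homomorphism $e\colon\mathbf F(\omega)\to\mathbf F(m)$. Hence $\{\mathbf F(m)\}$ is a $d$-test set.*

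*Proof.* Choosing a homomorphism into a member of $\mathcal K$ for each pair, we obtain a homomorphism $f\colon\mathbf F(\omega)\to\mathbf P$ separating $D$, where $\mathbf P$ is a product of $d$ members of $\mathcal K$. There is a surjective homomorphism $p\colon\mathbf F(m)\to\mathbf P$. By freeness, $f=p\circ e$ for some $e\colon\mathbf F(\omega)\to\mathbf F(m)$, and $e$ separates $D$.

If a $d$-clause fails in $\mathbf F(\omega)$, apply this to the pairs of values of its conclusions to see that it fails in $\mathbf F(m)$. The converse holds because $\mathbf F(m)$ is a subalgebra of $\mathbf F(\omega)$. ∎

The following notion takes over the role that relative subdirect irreducibility plays in [15]. A finite algebra $\mathbf B$ is *$d$-irreducible* if there is a set $D$ of at most $d$ pairs of its elements such that some homomorphism $\mathbf B\to\mathbf F(\omega)$ separates $D$, and every such homomorphism is injective.

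**Lemma 3.2.** *A $d$-irreducible algebra embeds into some member of every $d$-test class.*

*Proof.* Let $D$ witness that $\mathbf B$ is $d$-irreducible, and let $\mathcal T$ be a $d$-test class. Take a variable $x_b$ for each $b\in B$. Let $\Sigma$ consist of the equations $f(x_{b_1},\dots,x_{b_k})\approx x_{f(b_1,\dots,b_k)}$ describing the operations of $\mathbf B$, and let $\Delta=\{x_a\approx x_b:(a,b)\in D\}$. Assignments refuting $\Sigma\Rightarrow\Delta$ correspond to homomorphisms from $\mathbf B$ that separate $D$. The clause is therefore not admissible, and some $h\colon\mathbf B\to\mathbf C$ with $\mathbf C\in\mathcal T$ separates $D$.

Suppose that $h(a)=h(b)$. Then $\Sigma\cup\{x_a\approx x_b\}\Rightarrow\Delta$ fails in $\mathbf C$, and hence in $\mathbf F(\omega)$. So some homomorphism $\mathbf B\to\mathbf F(\omega)$ separates $D$ and identifies $a$ and $b$. It is injective, so $a=b$. ∎

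For each set $D$ of at most $d$ pairs of distinct elements of $\mathbf F(m)$, choose an endomorphism $e_D$ of $\mathbf F(m)$ that separates $D$ and has an image of least possible size. The identity separates $D$, so such a choice is possible. Call the image $\mathbf B_D$.

**Lemma 3.3.** *The algebras $\mathbf B_D$ are $d$-irreducible and form a $d$-test set.*

*Proof.* The inclusion of $\mathbf B_D$ into $\mathbf F(\omega)$ separates $D'=e_D[D]$. Let $h\colon\mathbf B_D\to\mathbf F(\omega)$ be any homomorphism separating $D'$. By Lemma 3.1, some $e\colon\mathbf F(\omega)\to\mathbf F(m)$ separates $h[D']$. Then $e\circ h\circ e_D$ is an endomorphism separating $D$, with at most $|h[B_D]|$ elements in its image. By the choice of $e_D$, the map $h$ is injective.

Admissible clauses are valid in the subalgebras $\mathbf B_D$ of $\mathbf F(\omega)$. A non-admissible $d$-clause fails in $\mathbf F(m)$ under some assignment $v$. If $D$ is the set of pairs of values of its conclusions, then it fails in $\mathbf B_D$ under $e_D\circ v$. ∎

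**Theorem 3.4.** *Let $\mathcal M$ be a $d$-test set of $d$-irreducible algebras, none of which embeds into another. Then $\mathcal M$ is, up to isomorphism, the unique minimal $d$-test set.*

*Proof.* Let $\mathcal T$ be any $d$-test set. Delete from each of $\mathcal M$ and $\mathcal T$ one copy of every isomorphism type that they share. By Lemma 3.2, each remaining $\mathbf B\in\mathcal M$ embeds into some $\mathbf C\in\mathcal T$. This $\mathbf C$ is not isomorphic to $\mathbf B$, since $\mathbf B$ remains. It is not isomorphic to another member of $\mathcal M$, by hypothesis. So $\mathbf C$ also remains, and $|B|<|C|$. Hence $\mathcal M$ is strictly smaller than $\mathcal T$ unless nothing remains of either set. ∎

## 4. Algorithms and Examples

The preceding results give the following algorithm.

> **TestAlgs**$(\mathcal K,d)$
> 1. Construct $\mathbf F(m)$, where $m=n^d$ or any other known upper bound for $g(d)$.
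> 2. List the endomorphisms of $\mathbf F(m)$, one for each $m$-tuple of its elements.
> 3. Let $\mathcal M$ be the set of all algebras $\mathbf B_D$.
> 4. While some member of $\mathcal M$ embeds into another, delete it.
> 5. Return $\mathcal M$.

**Theorem 4.1.** *For every $d\ge0$, TestAlgs$(\mathcal K,d)$ returns the minimal $d$-test set of $\mathcal K$, which is unique up to isomorphism. Each of its members embeds into $\mathbf F(g(d))$ and into some member of every $d$-test class. For a fixed language, steps 2–5 take time polynomial in $|F(m)|^{m+d}$. For fixed $\mathcal K$, the total running time is $2^{2^{2^{O(d)}}}$.*

*Proof.* By Lemma 3.3, step 3 produces a $d$-test set of $d$-irreducible algebras. Step 4 preserves this property, because validity passes to subalgebras. The first two claims now follow from Theorem 3.4 and Lemmas 3.1 and 3.2.

There are $|F(m)|^m$ endomorphisms and at most $(|F(m)|^2+1)^d$ sets $D$. Each $\mathbf B_D$ comes with $m$ generators, so an embedding can be sought by trying at most $|F(m)|^m$ images for them. The last claim follows from (1). ∎

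In a non-trivial algebra, $\Sigma\Rightarrow\emptyset$ is equivalent to $\Sigma\Rightarrow x\approx y$ with new variables $x,y$. It follows that the minimal $1$-test set is the minimal generating set of the quasivariety generated by $\mathbf F(\omega)$, that is, the output of AdmAlgs. For $d=0$ we obtain the smallest subalgebra of $\mathbf F(\omega)$, which is the unifiability test of [15].

The theorem also covers clauses with *parameters*, that is, variables which substitutions must fix. For $k$ parameters, add $k$ constants and replace each $\mathbf A\in\mathcal K$ by its $|A|^k$ expansions.

**Example 4.2.** For Boolean algebras and $d\ge1$, the minimal $d$-test set is $\{\mathbf 2^d\}$. Indeed, $\mathbf 2^d$ embeds into $\mathbf F(\omega)$, and any $d$ pairs of distinct elements of $\mathbf F(\omega)$ are separated by a homomorphism into $\mathbf 2^d$. The pairs $(a,0)$, with $a$ an atom, show that $\mathbf 2^d$ is $d$-irreducible.

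**Example 4.3.** For $n\ge3$, let $\mathbf P_n$ be the algebra on $\{0,\dots,n-1\}$ whose operations are the characteristic functions $\delta_a$ of the singletons $\{a\}$ and the binary characteristic function of $\{(1,1)\}$. (The algebra $\mathbf P_3$ is term equivalent to the algebra of Sette's logic $P^1$ [19].) Its term operations are the projections and all $\{0,1\}$-valued functions. Hence $|F(m)|=m+2^{n^m}$.

Let $d\ge1$, let $G=P_n^d\setminus\{0,1\}^d$, and let $m=|G|=n^d-2^d$. We claim that the minimal $d$-test set is $\{\mathbf F(m)\}$.

Every tuple in $\{0,1\}^d$ is obtained from a member of $G$ by applying $\delta_0$ or $\delta_2$. So $G$ generates $\mathbf P_n^d$, and $\{\mathbf F(m)\}$ is a $d$-test set. By Theorem 3.4, it remains to show that $\mathbf F(m)$ is $d$-irreducible.

Index the free generators as $x_c$ with $c\in G$. For $1\le i\le d$, let $\chi_i\in F(m)$ be the characteristic function of the point $(c_i)_{c\in G}$. Suppose that $h\colon\mathbf F(m)\to\mathbf F(\omega)$ separates the pairs $(\chi_i,0)$, as the inclusion does. Then there are homomorphisms $f_i\colon\mathbf F(\omega)\to\mathbf P_n$ with $f_ih(\chi_i)=1$, which means that
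$$f_ih(x_c)=c_i\qquad\text{for all }c\in G.$$
So the elements $h(x_c)$ are pairwise distinct. Each of them takes a value outside $\{0,1\}$ under some $f_i$, and is therefore a free generator. Hence $h$ is injective.

For $n=3$, the minimal test algebra thus has $9$ elements for one conclusion and $5+2^{243}$ elements for two.

This example is very nearly the worst possible. The second half of the next proof is an easy special case of a theorem of Pálfy [16].

**Lemma 4.4.** *Let $|A|=n\ge3$ and $d\ge1$. Then either every term operation of $\mathbf A$ is a projection or constant, or $\mathbf A^d$ is generated by $n^d-2^d+2$ elements.*

*Proof.* Suppose that some unary polynomial $p$ maps a two-element set $U'$ onto a different two-element set $U$. Let $X$ consist of all tuples in $A^d$ except the non-constant members of $U^d$. Then $|X|=n^d-2^d+2$, and $X$ contains $(U')^d$. It also contains all constant tuples, so the subalgebra it generates is closed under $p$. Hence $X$ generates $\mathbf A^d$.

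Suppose now that there is no such polynomial. Let $p$ be a unary polynomial with $p(a)\ne p(b)$, and let $c$ be any third element. Without loss of generality, $p(c)\ne p(a)$. Then $p$ permutes both $\{a,b\}$ and $\{a,c\}$, so it fixes $a$, $b$ and $c$. Thus every unary polynomial is constant or the identity.

Let $f$ be a binary polynomial such that $f(\cdot,b)$ is the identity. For $a\ne b$, the map $f(a,\cdot)$ sends $b$ to $a$, so it is constant. Hence each $f(\cdot,b')$ fixes at least two elements, and is the identity.

A non-constant term operation becomes a non-constant unary polynomial, and so the identity, when all but one of its arguments are suitably fixed. By the previous paragraph, it remains the identity when the fixed values are changed one at a time. It is therefore a projection. ∎

Let $s(n,d)$ be the largest size of a member of the minimal $d$-test set of an $n$-element algebra, over all finite languages.

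**Theorem 4.5.** *For all $n\ge3$ and $d\ge1$,*
$$2^{\,n^{\,n^d-2^d}}<s(n,d)\le n^{\,n^{\,n^d-2^d+2}}.$$
*In particular, $n^d-2^d<\log_n\log_2s(n,d)<n^d-2^d+3$.*

*Proof.* The lower bound is Example 4.3. By Theorem 4.1, each member of the minimal $d$-test set embeds into $\mathbf F(g(d))$. In the first case of Lemma 4.4, this algebra has at most $n^d+n$ elements. In the second case, apply (1). ∎

## 5. The Complexity of Admissibility

Large test algebras do not by themselves exclude a fast decision procedure of another kind. We now determine the complexity of the problem $\mathrm{Adm}(\mathbf A)$: given a clause, decide whether it is admissible for the fixed finite algebra $\mathbf A$. Here 3EXPTIME denotes deterministic time $2^{2^{2^{\mathrm{poly}}}}$, and completeness refers to polynomial-time many-one reductions.

**Proposition 5.1.** *Let $\mathbf A$ be a finite algebra.*

(a) *$\mathrm{Adm}(\mathbf A)$ is in 3EXPTIME, even if $\mathbf A$ is part of the input.*

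(b) *If $\mathbf A$ has a Maltsev term, then $\mathrm{Adm}(\mathbf A)$ is in coNEXPTIME.*

(c) *If $\mathbf A$ has a near-unanimity term, for example if it has a lattice reduct, then $\mathrm{Adm}(\mathbf A)$ is in coNP.*

*Proof.* Let $n=|A|$, and let the clause have $d$ conclusions. We use Lemma 3.1 throughout.

(a) Construct $\mathbf F(n^d)$ and try all assignments.

(b) Fix $a\in A$. The tuples that differ from $(a,\dots,a)$ in at most one place generate $\mathbf A^d$, since the Maltsev term combines tuples that differ from it in disjoint sets of places. So we may take $m=O(d)$, and elements of $\mathbf F(m)\le\mathbf A^{A^m}$ are tuples of exponential length. For a fixed finite Maltsev algebra, membership in a subalgebra of a power, given by generators, is in NP [14]. Hence a refuting assignment can be guessed and verified in exponential time.

(c) Let the term have arity $k+1$. By the Baker–Pixley theorem [1], a tuple belongs to a subalgebra of a finite power of $\mathbf A$ if each of its restrictions to at most $k$ coordinates belongs to the corresponding projection of that subalgebra.

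For $d\ge k$, choose $m$ tuples of $A^d$ independently at random. They miss some pattern on some $k$ coordinates with probability at most $(dn)^k(1-n^{-k})^m$. So $g(d)=O(\log d)$. For $m=O(\log d)$, elements of $\mathbf F(m)$ are tuples of polynomial length, and the same theorem recognizes them in polynomial time. A refuting assignment can therefore be guessed and verified in polynomial time. ∎

The bound in (c) is attained by the two-element Boolean algebra. We show that the other two bounds are also attained.

**Theorem 5.2.** *There is a finite algebra $\mathbf A$, generating a congruence-distributive variety, such that $\mathrm{Adm}(\mathbf A)$ is 3EXPTIME-complete. Hardness holds for clauses with a single premise.*

The $d$ conclusions will force a substitution to use $2^d-1$ distinct variables. Assignments to these variables name the cells of a tape of length $2^{2^d-1}$, and the premise checks an alternating computation at every cell.

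Simulating machines by terms of a finite algebra is a known technique; the closest precedent is Kozik's 2EXPTIME-complete variety membership problem [12]. The idea of adding Jónsson operations that mostly return a default element comes from [11, 21].

### 5.1. A rewriting game

A *rule* over a finite alphabet $\Theta$ has the form $\rho=(ab;\,a_1b_1,\dots,a_kb_k)$, with $k\ge0$. A *configuration* of length $M$ is a map $W\colon\mathbb Z_M\to\Theta$. The rule *applies* to $W$ at the cell $\alpha$ if $W(\alpha)=a$ and $W(\alpha+1)=b$. Its $i$th *result* is obtained by overwriting these two cells with $a_ib_i$.

Given a set of rules, the *winning* configurations form the least set that contains $W$ whenever some rule applies to $W$ at some cell and all its results are winning.

**Lemma 5.3.** *There are a 3EXPTIME-complete language $L\subseteq\{0,1\}^*$, a constant $d_0\ge1$, and a finite set of rules including*
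$$\rho_0=(p\Box;\,0p),\qquad\rho_1=(p\Box;\,1p),\qquad\rho_\#=(p\Box;\,q_0\Box),$$
*with the following property. If $d=|w|+d_0$, then $w\in L$ iff the configuration $w\,q_0\Box\cdots\Box$ of length $2^{2^d-1}$ is winning.*

*Proof.* Alternating space $S$ equals deterministic time $2^{O(S)}$ [6]. By padding, some 3EXPTIME-complete $L$ is therefore accepted by a one-tape alternating machine in space $O(2^{2^{|w|}})$. We may assume that the machine starts in state $q_0$ on the blank cell to the right of its input, that each step either writes or moves, and that each universal step is a choice between two writing steps.

Record the state immediately to the left of the scanned cell. Existential writing steps become rules $(qa;\,q'a')$, and universal steps become rules $(qa;\,q'a',q''a'')$. Moves become rules $(qa;\,aq')$ or $(aq;\,q'a)$, and acceptance is expressed by rules $(qa;\ )$ without results.

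For large enough $d_0$, the machine never wraps around the cyclic tape, so the game reproduces its computation. The three rules involving the new symbol $p$ never apply to configurations without $p$. ∎

### 5.2. The algebra

Let $\kappa$ range over $\{\mathrm{keep},\mathrm{set},\mathrm{clear}\}$. The language consists of:

- constants $\mathsf e$ and $\mathsf{nil}$;
- binary symbols $\mathsf{start}$, $\mathsf{imp}$ and $\mathsf{is}_\kappa$;
- ternary symbols $\mathsf{bit}_0$, $\mathsf{bit}_1$ and $J_1,\dots,J_5$;
- a $(k+1)$-ary symbol $\rho$ for each rule $\rho$ with $k$ results.

We put $\mathbf A=\mathbf C\times\mathbf S\times\mathbf T$, where the factors check counters, syntax and tape contents. Each factor has an element $\bot$, and *every operation takes the value $\bot$ wherever no other value is specified*.

**The algebra $\mathbf C$.** Let $P=\{\mathrm{keep},\mathrm{set},\mathrm{clear},0,1\}$ and $C=P\cup\{b_0,b_1,\mathrm{run},\mathrm{ok},\bot\}$. Put $\mathsf{nil}=b_0$ and, for $\beta,i\in\{0,1\}$,
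$$\mathsf{bit}_\beta(b_i,\mathrm{keep},i)=b_i,\qquad\mathsf{bit}_\beta(b_0,\mathrm{set},1)=b_1,\qquad\mathsf{bit}_\beta(b_1,\mathrm{clear},0)=b_0,$$
$$\rho(b_1,\mathrm{run},\dots,\mathrm{run})=\mathrm{run},\qquad\mathsf{start}(b_1,\mathrm{run})=\mathrm{ok},\qquad\mathsf{is}_\kappa(\kappa,\mathrm{ok})=\mathrm{ok}.$$
Thus $\mathsf e$ and $\mathsf{imp}$ are constantly $\bot$. None of these operations takes a value in $P$.

**The algebra $\mathbf S$.** Let $S=\{\bot,\top\}$. The operations $\mathsf e$, $\mathsf{nil}$ and $\mathsf{is}_\kappa$ are constantly $\top$, and $\mathsf{imp}$ is Boolean implication. Put $\mathsf{bit}_\beta(x,y,z)=x\wedge y$. The operations $\rho$ and $\mathsf{start}$ are the conjunctions of all their arguments.

**The algebra $\mathbf T$.** Let $T$ be the disjoint union of $\{0,1,*\}^2$, the power set of $\Theta$, and $\{\bot,\top\}$. The operations $\mathsf e$ and $\mathsf{is}_\kappa$ are constantly $\top$, and $\mathsf{imp}(x,y)=y$. Put $\mathsf{nil}=(0,1)$.

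For $x\in T$, let $[x]=1$ if $x=\top$ and $[x]=0$ otherwise. For all $z,x\in T$, put $\mathsf{bit}_\beta((k_0,k_1),z,x)=(k_0',k_1')$, where
$$k_i'=\begin{cases}\lfloor(\beta+k_i)/2\rfloor&\text{if }k_i\ne*\text{ and }\beta+k_i\equiv[x]\pmod2,\\ *&\text{otherwise.}\end{cases}$$
Call a pair $\pi=(k_0,k_1)$ *left* if $k_0\ne*$, and *right* if $k_0=*\ne k_1$. For a rule $\rho=(ab;\,a_1b_1,\dots,a_kb_k)$ and sets $U_i\subseteq\Theta$, put
$$\rho(\pi,U_1,\dots,U_k)=\begin{cases}\{a\}&\text{if $\pi$ is left and $a_i\in U_i$ for all $i$},\\ \{b\}&\text{if $\pi$ is right and $b_i\in U_i$ for all $i$},\\ \Theta\cap U_1\cap\dots\cap U_k&\text{if $\pi$ is neither left nor right},\\ \emptyset&\text{otherwise.}\end{cases}$$
Finally, $\mathsf{start}(\pi,U)=\top$ if $\pi$ is left and $p\in U$, or if $\pi$ is not left and $\Box\in U$.

**The Jónsson operations.** The values of $J_i(x,y,z)$ are as follows, again with default $\bot$.

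| | $J_1$ | $J_2$ | $J_3$ | $J_4$ | $J_5$ |
|---|---|---|---|---|---|
| in $\mathbf C$ | $x$ if $x\in\{y,z\}$ | $x$ if $x=z$ | $x$ if $x=z$ | $z$ if $x=z$ | $z$ if $z\in\{x,y\}$ |
| in $\mathbf S,\mathbf T$ | $x$ | $x$ if $z\in\{x,y\}$ | $x$ if $x=z$ | $z$ if $x\in\{y,z\}$ | $z$ |

Let $J_0$ and $J_6$ be the first and third projections. The table gives $J_i(x,y,x)=x$ for all $i$. It also gives $J_i(x,x,z)=J_{i+1}(x,x,z)$ for even $i<6$, and $J_i(x,z,z)=J_{i+1}(x,z,z)$ for odd $i$. Hence $\mathbf A$ generates a congruence-distributive variety [2, Section II.12].

### 5.3. Two lemmas on terms

Fix $d\ge1$, and let $N=2^d-1$ and $M=2^N$.

A *block* is either $\mathsf{nil}$ or a term $\mathsf{bit}_\beta(B,z,x)$, where $B$ is a block and $z,x$ are variables. Read from the inside out, a block is a sequence of entries, each with a digit $\beta$, a *step variable* $z$ and a *data variable* $x$. If its digits are $\beta_1,\beta_2,\dots$, its *address* is $\sum_r\beta_r2^{r-1}$.

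A *tree* is a term $R=\rho(B,R_1,\dots,R_k)$, where $B$ is a block and the $R_i$ are trees. The blocks *of* a term are those occurring as first arguments of $\mathsf{start}$ or of rule symbols.

Suppose that all blocks of $R$ have length $N$. We say that $R$ *wins* a configuration $W$ of length $M$ if $\rho$ applies to $W$ at the address of $B$ and each $R_i$ wins the $i$th result. A configuration is winning iff some tree wins it, and the variables in the blocks play no role in this.

An assignment in $\mathbf T$ *selects* the cell $c=\sum_{r=1}^Nc_r2^{r-1}$ in a term if the $r$th data variable of every block of the term has a value $x$ with $[x]=c_r$.

**Lemma 5.4.** *Let $t=\mathsf{start}(B,R)$, where $B$ is a block, $R$ is a tree, and all blocks of $t$ have length $N$. For each $c\in\mathbb Z_M$, let $u_c$ select $c$ in $t$. Then $u_c(t)=\top$ for all $c$ iff $R$ wins the configuration with $p$ at the address of $B$ and $\Box$ elsewhere.*

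*Proof.* Consider a block with address $\alpha$. The two components of its value under $u_c$ are the carries in the additions $\alpha+0$ and $\alpha+1$, with $*$ recording that a digit of the sum differs from that of $c$. So the value is left iff $c=\alpha$, and right iff $c=\alpha+1$ in $\mathbb Z_M$.

By the definition of $\mathsf{start}$, it suffices to show that a tree $R$ wins $W$ iff $W(c)\in u_c(R)$ for all $c$. Let $R=\rho(B',R_1,\dots,R_k)$, where $B'$ has address $\alpha$. Let $W_i$ be $W$ with the cells $\alpha,\alpha+1$ overwritten by $a_ib_i$. By the definition of $\rho$ in $\mathbf T$, we have $W(c)\in u_c(R)$ for all $c$ iff
$$W(\alpha)=a,\qquad W(\alpha+1)=b,\qquad W_i(c)\in u_c(R_i)\ \text{ for all }i\text{ and }c.$$
The claim follows by induction. ∎

The second lemma shows that a substitution gains nothing by using the Jónsson operations. For a term $t$, define $t^\circ$ by recursively replacing each $J_i(t_1,t_2,t_3)$ with $t_1$ if $i\le3$, and with $t_3$ if $i\ge4$.

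Let $v_0,\dots,v_{d-1}$ be assignments in $\mathbf C$. The *column* of $t$ is $(v_0(t),\dots,v_{d-1}(t))$, and $t$ is *live* if $\bot$ does not occur in its column. An assignment in $\mathbf S$ or $\mathbf T$ is *uniform* if it gives equal values to variables with equal columns.

**Lemma 5.5.** *Let $t$ be live and $u$ uniform. Then $t^\circ$ has the same column as $t$, and $u(t)\in\{u(t^\circ),\bot\}$. If moreover $v_0(t)\in P$, then $t^\circ$ is a variable and $u(t)=u(t^\circ)$.*

*Proof.* We use induction on $t$. The case of a variable is trivial.

Suppose that the outer symbol of $t$ is not one of the $J_i$. It is not $\mathsf e$ or $\mathsf{imp}$, since $t$ is live. All its arguments are live and $v_0(t)\notin P$, and the column is preserved by the induction hypothesis. The operations $\mathsf{nil}$ and $\mathsf{is}_\kappa$ are constant in $\mathbf S$ and $\mathbf T$. The last two arguments of $\mathsf{bit}_\beta$ have $v_0$-values in $P$, so $^\circ$ does not change their $u$-values. In every other argument place of $\mathsf{bit}_\beta$, $\rho$ and $\mathsf{start}$, the element $\bot$ is absorbing in $\mathbf S$ and $\mathbf T$. Hence $u(t)\in\{u(t^\circ),\bot\}$.

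Now let $t=J_i(t_1,t_2,t_3)$, and let $t'$ be the argument retained by $^\circ$. In all three algebras, $t$ evaluates to $\bot$ or to the value of $t'$. So $t'$ has the same column as $t$, and all claims follow by induction, except that $u(t)=u(t^\circ)$ when $v_0(t)\in P$.

For this it suffices to show that $u(t)=u(t')$, which is immediate if $i=1$ or $i=5$. Otherwise, the table for $\mathbf C$ shows that both $t_1$ and $t_3$ have the same column as $t$. By induction and uniformity,
$$u(t_1)=u(t_1^\circ)=u(t_3^\circ)=u(t_3).$$
Since $J_i(x,y,x)=x$, it follows that $u(t)=u(t')$. ∎

### 5.4. The reduction

*Proof of Theorem 5.2.* Given $w=w_1\cdots w_\ell$, let $d=\ell+d_0$. For $0\le i,j<d$, let $\kappa(i,j)$ be keep if $j<i$, set if $j=i$, and clear if $j>i$. Define
$$\begin{aligned}
s&=\mathsf{start}\bigl(y_0,\rho_{w_1}(y_1,\dots\rho_{w_\ell}(y_\ell,\rho_\#(y_{\ell+1},y))\dots)\bigr),\\
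\varphi&=\mathsf{imp}(z_0,\dots\mathsf{imp}(z_{d-1},s)\dots),\\
\psi_i&=\mathsf{is}_{\kappa(i,0)}(z_0,\dots\mathsf{is}_{\kappa(i,d-1)}(z_{d-1},s)\dots).
\end{aligned}$$
We claim that $w\in L$ iff the clause
$$\varphi\approx\mathsf e\ \Rightarrow\ \psi_0\approx\mathsf e,\ \dots,\ \psi_{d-1}\approx\mathsf e\tag{2}$$
is not admissible. Since 3EXPTIME is closed under complements, this and Proposition 5.1(a) prove the theorem. Note that the premise is valid in $\mathbf C$, and that the conclusions are valid in $\mathbf S$ and $\mathbf T$.

*Suppose that $w\in L$.* Take new variables $x_1,\dots,x_N$. Use only blocks of length $N$ whose $r$th data variable is $x_r$ and whose $r$th step variable is $z_j$, where $2^j$ is the largest power of $2$ dividing $r$.

The rules $\rho_{w_1},\dots,\rho_{w_\ell},\rho_\#$ lead from $p\Box\cdots\Box$ to the winning configuration $w\,q_0\Box\cdots\Box$. So there is a substitution $\sigma$ fixing every $z_j$ such that $\sigma(s)=\mathsf{start}(B,R)$, where $B$ has address $0$ and $R$ wins $p\Box\cdots\Box$.

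In $\mathbf S$, the value of $\sigma(s)$ is $\top$ whenever all $z_j$ have value $\top$. In $\mathbf T$, every assignment selects a cell and every cell can be selected, so $\sigma(s)$ always has value $\top$ by Lemma 5.4. Thus $\sigma$ unifies the premise.

For $i<d$, assign $\kappa(i,j)$ to $z_j$, and assign to $x_r$ the coefficient of $2^i$ in the binary expansion of $r$. In $\mathbf C$, the first $r$ entries of a block then evaluate to $b_0$ or $b_1$ according to this coefficient. All digits of $N$ are $1$, so every block of $\sigma(s)$ has value $b_1$. Hence $\sigma(\psi_i)$ has value $\mathrm{ok}\ne\mathsf e$, and $\sigma$ unifies no conclusion.

*Conversely, suppose that $\sigma$ unifies the premise and no conclusion.* For each $i<d$, there is an assignment $v_i$ in $\mathbf C$ with $v_i(\sigma\psi_i)\ne\bot$. Therefore
$$v_i(\sigma z_j)=\kappa(i,j)\quad\text{and}\quad v_i(\sigma s)=\mathrm{ok}.$$
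We take columns with respect to these assignments and put $t=(\sigma s)^\circ$. By Lemma 5.5, $v_i(t)=\mathrm{ok}$ for all $i$. We proceed in three steps.

*Step 1: syntax.* Call a variable a *$j$-marker* if its column is $(\kappa(i,j))_{i<d}$. Let $u$ be the uniform assignment in $\mathbf S$ that gives $\top$ exactly to the markers. By Lemma 5.5, $(\sigma z_j)^\circ$ is a $j$-marker and $u(\sigma z_j)=\top$. The premise gives $u(\sigma s)=\top$, and hence $u(t)=\top$.

Consider any term $t'$ without the symbols $J_i$ such that $u(t')=\top$. If $t'$ is a variable, then it is a marker and $v_0(t')\in P$. Conversely, if $v_0(t')\in P$, then $t'$ is a variable. Induction on $t'$, using the definitions of $\mathbf C$ and $\mathbf S$, now shows that $t'$ is a block if $v_0(t')\in\{b_0,b_1\}$, and a tree if $v_0(t')=\mathrm{run}$. In both cases all its step variables are markers.

Thus $t=\mathsf{start}(B,R)$ for a block $B$ and a tree $R$. The tree begins with the rules $\rho_{w_1},\dots,\rho_{w_\ell},\rho_\#$, since $s$ does.

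*Step 2: counters.* Every block of $t$ has value $b_1$ under every $v_i$. Fix such a block. Associate with each of its initial segments the number $\sum_i\varepsilon_i2^i$, where $b_{\varepsilon_i}$ is the value of the segment under $v_i$. This number is $0$ for $\mathsf{nil}$ and $N$ for the whole block.

An entry whose step variable is a $j$-marker changes $\varepsilon_j$ from $0$ to $1$, changes each lower digit from $1$ to $0$, and preserves the higher digits. It therefore adds exactly $1$. So the block has length $N$. By the definition of $\mathsf{bit}_\beta$ in $\mathbf C$, the column of its $r$th data variable is the binary expansion of $r$.

*Step 3: the tape.* For a cell $c=\sum_rc_r2^{r-1}$, let $u_c$ give $\top$ to the variables whose column is the binary expansion of some $r$ with $c_r=1$, and $\bot$ to all others. This assignment in $\mathbf T$ is uniform, and it selects $c$ in $t$ by Step 2. The premise gives $u_c(\sigma s)=\top$, so $u_c(t)=\top$ by Lemma 5.5.

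By Lemma 5.4, $R$ wins a configuration consisting of a single $p$ and blanks. Its first $\ell+1$ rules can be applied only at the symbol $p$, and produce a rotation of $w\,q_0\Box\cdots\Box$. This configuration is therefore winning, and $w\in L$. ∎

### 5.5. Maltsev algebras

**Proposition 5.6.** *There is an expansion $\mathbf G$ of the group $\mathbb Z_2^5$ such that $\mathrm{Adm}(\mathbf G)$ is coNEXPTIME-complete.*

*Proof.* Membership follows from Proposition 5.1(b). Write $x|y=1+xy$ for the Sheffer stroke, and add to $(\mathbb Z_2^5,+,0)$ the operations
$$\lambda(a)=(0,a_1,0,a_3,0),\qquad\mu(a)=(0,0,0,0,a_2),\qquad\mu'(a)=(0,0,0,0,a_4),$$
$$a\uparrow b=(0,a_2|b_2,0,a_4|b_4,0),\qquad a\Uparrow b=(0,0,0,0,a_5|b_5).$$
The maps $a\mapsto(a_1,a_2)$ and $a\mapsto(a_3,a_4)$ are homomorphisms onto the same four-element algebra $\mathbf G_0$. Every term acts linearly on first coordinates.

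For a Boolean circuit $\theta$, let $\hat\theta$ be a $\Uparrow$-term computing it in the fifth coordinate. Shared subterms can be named by new variables with defining premises, so $\hat\theta$ can be used in a clause at polynomial cost.

Deciding 3-colourability of a graph on $\{0,1\}^d$ whose edges are given by a circuit is NEXPTIME-complete [17]. Encode colours by pairs of bits other than $(1,1)$. Let $\theta(\bar x,\bar x',\bar c,\bar c')=1$ iff either $\bar c=(1,1)$, or $\bar x,\bar x'$ are adjacent and $\bar c=\bar c'$. Let $\chi_i$ be the characteristic function of the $i$th unit vector of $\mathbb Z_2^d$. With $\bar z=(z_1,\dots,z_d)$ and $\bar y=(y_1,y_2)$, consider the clause
$$\hat\theta(\mu\lambda\bar z,\ \mu'\lambda\bar z,\ \mu\bar y,\ \mu'\bar y)\approx0\ \Rightarrow\ \{\hat\chi_i(\mu\lambda\bar z)\approx0:1\le i\le d\}.$$

Given a 3-colouring, fix $\bar z$ and substitute for $y_1,y_2$ the $\uparrow$-terms in $\lambda\bar z$ that compute the two bits of the colour. This unifies the premise and no conclusion.

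Conversely, let $\sigma$ unify the premise and no conclusion. The linear map defined by $\sigma\bar z$ on first coordinates has all unit vectors in its image, so it is onto. For each $\bar x\in\mathbb Z_2^d$, choose an assignment $v_{\bar x}$ in $\mathbf G_0$ under which $\sigma\bar z$ has first coordinates $\bar x$. Let $\bar c(\bar x)$ be the pair of second coordinates of $v_{\bar x}(\sigma\bar y)$. Evaluating the premise under $(v_{\bar x},v_{\bar x'},0)$ gives $\theta(\bar x,\bar x',\bar c(\bar x),\bar c(\bar x'))=0$ for all $\bar x,\bar x'$. So $\bar c$ is a 3-colouring. ∎

The following table summarizes this section. In each row, the problem is complete for the stated class for some algebra satisfying the assumption.

| Assumption on $\mathbf A$ | Bound on $g(d)$ | Bound on $\mathrm{Adm}(\mathbf A)$ |
|---|---|---|
| near-unanimity term | $O(\log d)$ | coNP |
| Maltsev term | $O(d)$ | coNEXPTIME |
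| Jónsson terms, or no assumption | $2^{O(d)}$ | 3EXPTIME |

## 6. Finite-Valued Logics

A *finite-valued logic* is a pair $\mathrm L=(\mathbf A,D)$, where $\mathbf A$ is a finite algebra and $D\subseteq A$. Its *theorems* are the terms that always take values in $D$. A *$d$-rule* $\Gamma/\Delta$ consists of finite sets of terms with $|\Delta|\le d$. It is *valid* in $\mathrm L$ if no assignment maps $\Gamma$ into $D$ and $\Delta$ into $A\setminus D$. It is *admissible* if every substitution turning all of $\Gamma$ into theorems turns some member of $\Delta$ into a theorem.

Minimal $d$-test sets of finite-valued logics are defined as for algebras. Finding them for single-conclusion rules was left to the reader in [15, Section 6].

**Theorem 6.1.** *Every finite-valued logic has, for each $d$, a unique minimal $d$-test set up to isomorphism. For a fixed logic, it is computable in time $2^{2^{2^{O(d)}}}$. Admissibility of multiple-conclusion rules is in 3EXPTIME, and is 3EXPTIME-complete for some fixed finite-valued logic.*

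*Proof.* Write $(\mathbf A_1,D_1)\preceq(\mathbf A_2,D_2)$ if there is a homomorphism $h$ from a subalgebra $\mathbf B$ of $\mathbf A_2$ onto $\mathbf A_1$ with $h^{-1}[D_1]=D_2\cap B$. This relation is transitive, and validity of rules passes downwards. Between logics of equal size, it implies isomorphism.

Let $m=|A|^d$, let $\mathbf F=\mathbf F(m)$ be the free algebra of $\mathbf A$, and let $D^*\subseteq F$ consist of the classes of theorems. A $d$-rule is admissible iff it is valid in $\mathrm L^*=(\mathbf F,D^*)$. This follows as in Lemma 3.1, starting from homomorphisms into $\mathbf A$ that send the substituted conclusions outside $D$. It gives the 3EXPTIME upper bound. Hardness follows from (2), using the algebra of Theorem 5.2 with $D=\{\mathsf e\}$.

For each $X\subseteq F\setminus D^*$ with $|X|\le d$, consider the sets $e^{-1}[D^*]$, for endomorphisms $e$ of $\mathbf F$, that are disjoint from $X$. Choose a maximal one, $T_X$, and note that $D^*\subseteq T_X$. Let $\mathrm L_X$ be the quotient of $(\mathbf F,T_X)$ by the largest congruence for which $T_X$ is a union of classes.

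Rules valid in $\mathrm L^*$ are valid in $\mathrm L_X$. A $d$-rule $\Gamma/\Delta$ that fails in $\mathrm L^*$ under $v$ fails in $\mathrm L_{v[\Delta]}$. So the logics $\mathrm L_X$ form a $d$-test set.

Let $\mathcal T$ be any $d$-test set, and fix $X$. Let $\Gamma$ be the set of all terms in the $m$ generators whose classes lie in $T_X$, and let $\Delta$ be a set of representatives of $X$. For every finite $\Gamma_0\subseteq\Gamma$, the rule $\Gamma_0/\Delta$ fails in $\mathrm L^*$, and hence in $\mathcal T$. There are only finitely many assignments of $m$ variables in members of $\mathcal T$. So a single assignment $v$ in some $(\mathbf A',D')\in\mathcal T$ maps all of $\Gamma$ into $D'$ and $\Delta$ outside $D'$.

Suppose that $v(\psi)\in D'$ for a term $\psi\notin\Gamma$ in the same variables. Choose a finite $\Gamma_0\subseteq\Gamma$ representing all elements of $T_X$. Then $\Gamma_0\cup\{\psi\}/\Delta$ fails in $\mathcal T$, and hence in $\mathrm L^*$. This contradicts the maximality of $T_X$.

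Thus $v^{-1}[D']=\Gamma$ in the $m$-generated term algebra. The kernel of $v$ is then contained in the largest congruence for which $\Gamma$ is a union of classes, and the quotient by that congruence is $\mathrm L_X$. Hence $\mathrm L_X\preceq(\mathbf A',D')$.

Retain one copy of each $\preceq$-maximal $\mathrm L_X$. The proof of Theorem 3.4, with $\preceq$ in place of embeddability, shows that this is the unique minimal $d$-test set. Each $\mathrm L_X$ is obtained by partition refinement, and $\preceq$ is tested by trying all preimages of its $m$ generators. The time bound follows as in Theorem 4.1. ∎

## 7. Locally Finite Varieties

One might hope that computable finite free algebras suffice for deciding admissibility, without finite generation. This is asserted in passing in the introduction of [3] (arXiv version), although the results of that paper do not depend on it. We show that it fails even for quasiequations.

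Undecidability of admissibility is known for some modal logics [5, 22]. Our locally finite example adapts Shmueli's encoding of grammars by Horn rules [20].

**Theorem 7.1.** *There is a finitely axiomatized, locally finite variety in which admissibility of quasiequations is undecidable. Its finitely generated free algebras are computable, and validity of quasiequations in it is decidable.*

*Proof.* The words that do not encode accepting computations of a given Turing machine form a context-free language [8, Section 8.6]. Take a machine with undecidable acceptance problem, and consider the prefixes encoding initial configurations. This yields a grammar $G$ in Chomsky normal form, with terminals $\Theta$ and start symbol $S$, for which it is undecidable whether a given $w\in\Theta^+$ satisfies $w\Theta^*\subseteq L(G)$.

The language has a binary product, a constant $0$, and the following operation symbols, which we call *predicates*: a binary $E_\xi$ for each terminal or non-terminal $\xi$, and unary $\mathsf{init}$, $\mathsf{fin}$ and $\mathsf{reach}$. An *atom* is a predicate applied to variables. Consider the Horn rules
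$$\begin{aligned}
E_a(x,y)&\vdash E_X(x,y)&&\text{for each production }X\to a,\\
E_Y(x,y)\cdot E_Z(y,z)&\vdash E_X(x,z)&&\text{for each production }X\to YZ,\\
\mathsf{reach}(x)\cdot E_a(x,y)&\vdash\mathsf{reach}(y)&&\text{for each }a\in\Theta,\\
\mathsf{init}(x)\cdot E_S(x,y)\cdot\mathsf{fin}(y)&\vdash0,\\
\mathsf{reach}(x)\cdot\mathsf{fin}(x)&\vdash0.
\end{aligned}$$
A set of atoms is *consistent* if these rules do not derive $0$ from it. Let $\mathcal V$ be defined by finitely many equations stating the following.

1. The product is commutative and associative, $0\cdot x\approx0$, $x\cdot x\cdot x\approx x\cdot x$, and $\alpha\cdot\alpha\approx\alpha$ for atoms $\alpha$.
2. A predicate yields $0$ whenever one of its arguments has the form $f(x_1,\dots,x_k)$, where $f$ is any symbol of the language, including $0$.
3. $\beta\approx\beta\cdot\alpha$ for each Horn rule $\beta\vdash\alpha$.

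Every term equals $0$ or a product of variables and atoms, with each factor occurring at most twice. So $\mathcal V$ is locally finite. Valid quasiequations are enumerable by derivations, and invalid ones by finite countermodels. Validity is therefore decidable, and the finite free algebras can be constructed.

We claim that *a product of variables and atoms equals $0$ in $\mathcal V$ iff its set of atoms is inconsistent*. One direction follows from items 1 and 3. For the other, form an algebra whose elements are the variables, $0$, and the finite consistent sets of atoms closed under the rules. A predicate applied to variables gives the closure of that atom, and otherwise gives $0$. A product is the closure of the union, with variables counting as empty sets; it is $0$ if a factor is $0$ or the union is inconsistent.

Items 1 and 2 clearly hold in this algebra. In item 3, both sides are $0$ if some variable receives a value that is not a variable, and otherwise both sides are obtained by closing the same set of atoms. The identity assignment now proves the claim.

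For $w=a_1\cdots a_\ell$, consider the quasiequation
$$\mathsf{reach}(x_\ell)\cdot y\approx0\ \Rightarrow\ \mathsf{init}(x_0)\cdot E_{a_1}(x_0,x_1)\cdots E_{a_\ell}(x_{\ell-1},x_\ell)\cdot y\approx0.$$
We show that it is admissible iff $w\Theta^*\subseteq L(G)$.

Suppose that $wa_{\ell+1}\cdots a_r\notin L(G)$ for some $r\ge\ell$. Using new variables, substitute $E_{a_{\ell+1}}(x_\ell,x_{\ell+1})\cdots E_{a_r}(x_{r-1},x_r)\cdot\mathsf{fin}(x_r)$ for $y$. This unifies the premise. The atoms of the conclusion describe a simple path whose label is not in $L(G)$. They are consistent, so the conclusion is not unified.

Now suppose that $w\Theta^*\subseteq L(G)$ and that $\sigma$ unifies the premise. The conclusion is unified if some $\sigma(x_i)$ is not a variable, or if $\sigma(y)$ equals $0$. Otherwise the set $U$ of atoms of $\sigma(y)$ is consistent, but $U\cup\{\mathsf{reach}(\sigma x_\ell)\}$ is not. Only the third and fifth rules use $\mathsf{reach}$. So $U$ contains a path with terminal labels from $\sigma(x_\ell)$ to a variable $z$, together with $\mathsf{fin}(z)$. If this path has label $w'$, then $ww'\in L(G)$. The atoms of the substituted conclusion therefore yield $E_S(\sigma x_0,z)$, and then $0$. ∎

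## 8. Concluding Remarks

Theorem 4.5 does not give the exact value of $s(n,d)$: a gap of less than $3$ remains in the top exponent. The algebra of Theorem 5.2 is large, and we do not know whether three elements suffice for 3EXPTIME-hardness, as they do for triply exponential test algebras.

The complexity of $\mathrm{Adm}(\mathbf A)$ for individual algebras also remains to be classified. Zhuk [23] proved that the growth rate of a finite algebra is either polynomially bounded or exponential. In the first case, Lemma 3.1 places the problem in 2EXPTIME. Exponential growth is therefore necessary for 3EXPTIME-hardness. It is not sufficient, as algebras without operations show.

Finally, the variety of Theorem 7.1 is artificial. It would be interesting to know whether such an example exists among locally finite varieties of Heyting or modal algebras.
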